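\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\newtheorem{example}{Example}

\begin{document}

\title[Images of plane continua]{Tracings and continuous images\\of plane continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a tree-like continuum need not be a continuous image of any plane continuum. To each binary sequence $b$ we associate a simple-triod-like continuum $X_b$, the union of a simple triod and a ray, and prove that $X_b$ is an image of a plane continuum if and only if $b$ is eventually periodic. If $X_b$ is an image of a continuum in any closed surface, then $b$ has at most linear complexity. We also construct a countable fan which is not an image of a continuum in any surface, and determine the Peano continua $Z$ for which every compactification of a ray with remainder $Z$ is an image of a plane continuum. The main tool is a theorem of Poincar\'e--Bendixson type for arcs which follow a word with arbitrary backtracking.
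\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the problem of deciding which tree-like continua embed in the plane. Bing \cite{bing} proved that all arc-like continua do. Ammerlaan, Anu\v{s}i\'{c} and Hoehn \cite{aah1} took up the next case, the Nadler-Quinn problem, which asks about an arc-like continuum with one arc attached. They solved it affirmatively in \cite{aah2}, and Ammerlaan and Hoehn \cite{ah} extended the solution to the union of an arc-like continuum and a ray limiting to a subset of it. All of these continua are simple-triod-like. Non-planar tree-like continua, such as Borsuk's fan \cite{borsuk}, have long been known.

Here we ask how badly planarity can fail: \emph{is every tree-like continuum at least a continuous image of a plane continuum?} This is a much weaker requirement, and it is insensitive to the usual sources of non-planarity. Every Peano continuum satisfies it, as does the cone over any compactum. So does every weakly chainable continuum, these being the images of the pseudo-arc \cite{lelek,fearnley}.

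The classical example of a continuum which is not an image of a plane continuum is the dyadic solenoid, due to Fort \cite{fort}. Shape theory explains this example: plane continua are pointed $1$-movable, and this property is preserved by continuous maps \cite{krasinkiewicz,mcmillan}. Since tree-like continua have trivial shape, that obstruction says nothing about them. Spirals have been used to rule out maps between particular continua since the work of Waraszkiewicz \cite{waraszkiewicz}, and Minc \cite{minc} constructed an uncountable family of mutually incomparable dendroids. We are not aware of an earlier tree-like continuum onto which no plane continuum at all can be mapped.

We show that such continua occur immediately beyond the class treated in \cite{ah}. Let a ray wind around a simple triod, and on its $j$-th turn let it travel either half of one leg or all of that leg, according to the $j$-th term of a binary sequence $b$. Our main result, Theorem~\ref{thm:main}, states that the resulting continuum $X_b$ is an image of a plane continuum exactly when $b$ is eventually periodic. For suitable $b$ it is not an image of a continuum in any surface. We do not obtain a characterization of planar tree-like continua. What we obtain is a new necessary condition, of a dynamical nature, which is inherited by all continuous images.

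The difficulty is that a continuum mapping onto $X_b$ need not follow the ray directly. It may go back and forth any number of times, as in the weak chains of \cite{lelek,fearnley}, and we have no bound on this. We deal with it by a minimal position argument. The subsequent count of non-rectangular faces is a standard device for curves on surfaces, closely related to the linear complexity of interval exchanges \cite{keane}. The final use of a Jordan curve is the idea behind the Poincar\'e--Bendixson theorem. Excursions along half of a leg also appear in Ingram's example \cite{ingram}.

In Section~\ref{sec:prelim} we define the continua $X_b$. In Section~\ref{sec:tracings} we introduce \emph{tracings}, and convert a map from a continuum in a surface into a family of tracings in one fixed picture. Section~\ref{sec:faces} shows that a minimal tracing runs parallel to itself except in a bounded number of places, and Section~\ref{sec:repeats} derives the consequences for the traced word. The main theorem and its applications are in Section~\ref{sec:images}.

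\section{Preliminaries}
\label{sec:prelim}

A \emph{map} is a continuous function, and an \emph{image} is an image under a map. A \emph{continuum} is a compact connected metric space. It is \emph{$S$-like}, for a tree $S$, if for each $\varepsilon > 0$ it maps onto $S$ with all point preimages of diameter less than $\varepsilon$. A \emph{ray} is a copy of $[0,\infty)$. A \emph{fan} is an arcwise connected, hereditarily unicoherent continuum with one ramification point. By a \emph{surface} we mean a closed connected triangulated $2$-manifold. We regard plane continua as subsets of the sphere.

Given a continuum $Z$ and a path $\beta \colon [0,\infty) \to Z$ with $\beta([t,\infty)) = Z$ for all $t$, let
\[ X(\beta) = (Z \times \{0\}) \cup \left\{ \left\langle \beta(t), \tfrac{1}{1+t} \right\rangle : t \geq 0 \right\} \subset Z \times [0,1] . \]
We use the same notation, and get a continuum, whenever $\beta([t,\infty))$ is merely a subset of $Z$. If $Z$ is a tree and $\beta$ visits some endpoint of $Z$ at arbitrarily late times $t_0$, then $X(\beta)$ is $Z$-like. Indeed, map the part of the ray before $t_0$ homeomorphically to an arc attached at that endpoint, and project the rest to $Z$.

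Fix a simple triod $T$ with center $O$ and three legs of length $1$, ending at $A$, $B$ and $C$. Let $D$ be the midpoint of the leg $OB$. We call $A,B,C,D$ \emph{letters}. Given a finite or infinite binary sequence $b = b_0b_1\cdots$, let $u(b) = u_0u_1\cdots$ be the word obtained by the substitution
\[ 0 \mapsto ADC, \qquad 1 \mapsto ADBDC . \]
The positions $k$ in $u(b)$ are called \emph{indices}, and those coming from $b_j$ form \emph{block $j$}. Let $\omega_b$ be the path in $T$ which has $\omega_b(k) = u_k$, and which moves at constant speed along the arc from $u_k$ to $u_{k+1}$ during $[k,k+1]$.

\begin{defn}
For an infinite binary sequence $b$, let $X_b = X(\omega_b)$.
\end{defn}

Thus $X_b$ is a simple-triod-like continuum, the disjoint union of $T$ and a ray.

The \emph{angle} of an index $k$ in block $j$ is
\[ a(k) = \begin{cases} j & \textrm{if } u_k = A \\ j + \frac13 & \textrm{if } u_k \in \{B,D\} \\ j + \frac23 & \textrm{if } u_k = C . \end{cases} \]
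This is a non-decreasing function of $k$. We will use two properties of $u(b)$, both clear by inspection.
\begin{enumerate}[label=(W\arabic{*})]
\item \label{w1} Consecutive letters are different. If $u_{k-1} = u_{k+1}$, then $u_k = B$ and $u_{k-2} \cdots u_{k+2} = ADBDC$.
\item \label{w2} If $|k - k'| \leq 1$, then $a(k') - a(k)$ depends only on the ordered pair of letters $u_k,u_{k'}$, and has absolute value at most $\frac13$.
\end{enumerate}

A \emph{factor} of $b$ is a string of consecutive terms of $b$. We say $b$ has \emph{at most linear complexity} if there is a constant $K$ such that, for each $n \geq 1$, $b$ has at most $Kn$ distinct factors of length $n$.

\begin{defn}
\label{defn:display}
Let $\pi \colon X \to T$ be a map on a continuum, and let $b$ be a non-empty finite binary word, with $u(b) = u_0 \cdots u_M$. We say $\pi$ \emph{displays} $b$ if there is a map $s \colon X \to \mathbb{R}$ such that $[0,M] \subseteq s(X)$, and $\pi(x) = \omega_b(s(x))$ whenever $s(x) \in [0,M]$.
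\end{defn}

For example, the projection $X_b \to T$ displays every initial segment of $b$. Let $s$ equal $\min\{t,M+1\}$ at the point of the ray with parameter $t$, and $M+1$ on $T$.

\section{Tracings}
\label{sec:tracings}

In this section we pass from continua to polygonal arcs. The important point is that a single picture will serve for all of the words displayed by a given map.

\begin{defn}
A \emph{labelling} of a surface $F$ consists of four pairwise disjoint compact polyhedral subsurfaces $U_A,U_B,U_C,U_D$ of $F$, not necessarily connected. We write $U$ for their union, $\Sigma$ for the boundary of $U$, and $U_0$ for the closure of $F \smallsetminus U$.
\end{defn}

The set $\Sigma$ is a finite union of disjoint simple closed curves.

\begin{defn}
Let $b$ be a non-empty finite binary word, with $u(b) = u_0 \cdots u_M$. A \emph{tracing} of $b$ in a labelling is an oriented polygonal arc $J$, transverse to $\Sigma$ and with endpoints in the interior of $U$, together with an assignment of an index to each component of $J \cap U$. These components are called \emph{visits}, and we require that:
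\begin{enumerate}
\item a visit with index $k$ lies in $U_{u_k}$;
\item the first visit has index $0$ and the last has index $M$; and
\item the indices of consecutive visits differ by at most $1$.
\end{enumerate}
\end{defn}

\begin{prop}
\label{prop:tracings exist}
Let $Y$ be a continuum in a surface $F$, let $g \colon Y \to X$ be an onto map, and let $\pi \colon X \to T$ be a map. Then there is a labelling of $F$ in which every word displayed by $\pi$ has a tracing.
\end{prop}

\begin{proof}
For each letter $L$, let $V_L$ be the closed $\frac{1}{10}$-neighborhood of $L$ in $T$. The four compact sets $(\pi \circ g)^{-1}(L)$ are pairwise disjoint. Choose pairwise disjoint polyhedral neighborhoods $U_L$ of them, which are subsurfaces and are so small that $\pi \circ g(Y \cap U_L) \subseteq V_L$. This is our labelling.

Suppose $\pi$ displays $b$, and let $s$ and $M$ be as in Definition~\ref{defn:display}. Extend $s \circ g$ to a map $\sigma \colon F \to \mathbb{R}$. Consider the following conditions on a point $y \in F$.
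\begin{enumerate}[label=(\alph{*})]
\item If $\sigma(y)$ is an integer $k \in [0,M]$, then $y$ is in the interior of $U_{u_k}$.
\item If $\sigma(y) \in [0,M]$ and $y \in U_L$, then $|\sigma(y) - k| < \frac14$ for some index $k$ with $u_k = L$.
\end{enumerate}
Both hold on $Y$. For (b), note that $\omega_b$ moves with speed at least $\frac12$, and the arc between two consecutive letters meets $V_L$ only if $L$ is one of them. The set of points at which (a) or (b) fails is closed. Hence both hold on a connected open neighborhood of $Y$.

In this neighborhood take a polygonal arc, transverse to $\Sigma$, from a point where $\sigma = 0$ to a point where $\sigma = M$. It has a subarc $J$ along which $\sigma$ starts at $0$, ends at $M$, and stays in $[0,M]$. By (a), the endpoints of $J$ are in the interior of $U$. By (b), on each visit $\sigma$ stays within $\frac14$ of a single integer, which we take as its index. Conditions (1) and (2) are clear. If two consecutive visits had indices differing by $2$ or more, then $\sigma$ would take an integer value at a point between them. By (a) this point would be in $U$, which is impossible. This proves (3).
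\end{proof}

Let $J$ be a tracing. The points of $J \cap \Sigma$ are its \emph{crossings}. There is at least one, since $u_0 \neq u_M$. A crossing has the index, letter and angle of the visit containing it. The crossings divide $J$ into \emph{edges}, which lie alternately in $U$ and in $U_0$. They also divide each curve of $\Sigma$ which meets $J$ into open arcs, called \emph{gaps}. The two ends of a gap are crossings with the same letter. They coincide only if the curve meets $J$ just once.

A tracing of $b$ is \emph{minimal} if no tracing of $b$ in the same labelling has fewer crossings. A \emph{cap} is a gap whose ends are distinct crossings with the same index.

\begin{lem}
\label{lem:shortcut}
In a minimal tracing, the subarc between the ends of a cap is a single visit.
\end{lem}

\begin{proof}
Let $x,y$ be the ends of the cap, with index $k$. Replace the subarc of $J$ between them by the cap, pushed slightly into $U$. Since the cap misses $J$, the result is an arc. It is a tracing, if we give index $k$ to the visit containing the new part.

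No crossing is created, and any crossings strictly between $x$ and $y$ are removed. So by minimality the subarc was a single edge. If that edge were in $U_0$, then the new arc would stay inside $U$ near $x$ and $y$, and these two crossings would be removed. Therefore the edge is a visit.
\end{proof}

\section{Faces and ribbons}
\label{sec:faces}

Throughout this section we fix a labelling of a surface $F$, and let $J$ be a minimal tracing of some word.

Cut $F$ along $J \cup \Sigma$. Those of the resulting compact connected surfaces which border on $J$ are called \emph{faces}. Each face lies in one of the five sets $U_0,U_A,U_B,U_C,U_D$. Its boundary is made up of sides of gaps and sides of edges, which alternate, and possibly some curves of $\Sigma$ which miss $J$. Here the two sides of an edge containing an endpoint of $J$ together count as one.

\begin{defn}
The \emph{degree} of a face is the number of sides of gaps in its boundary. A \emph{rectangle} is a face of degree $2$ which is a disk and contains no endpoint of $J$. All other faces are \emph{exceptional}. A \emph{ribbon} is a sequence of gaps in which consecutive gaps are opposite sides of a rectangle, these rectangles lying alternately in $U$ and in $U_0$.
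\end{defn}

Every face has degree at least $1$. The ends of the gaps in a ribbon move along two subarcs of $J$, one edge at a time.

For $L \in \{0,A,B,C,D\}$, let $e(L)$ be the sum of the degrees of the exceptional faces in $U_L$. For a letter $L$, let $n(L)$ be the number of caps in the boundary of $U_L$, and put $n(0) = 0$. We will bound these two sets of numbers in terms of each other.

\begin{lem}
\label{lem:euler}
There is a constant $c$, depending only on the labelling, such that $e(L) \leq 4n(L) + c$ for each $L \in \{0,A,B,C,D\}$.
\end{lem}

\begin{proof}
Let $\chi_0$ be the sum of $|\chi(S')|$ over all components $S'$ of the five sets $U_L$, where $\chi$ is the Euler characteristic. Let $S$ be the union of the components of $U_L$ which meet $J$. Suppose $S$ contains $r$ edges which join two crossings, and $r' \leq 2$ edges which contain an endpoint of $J$.

The boundary of $S$ contains $2r + r'$ crossings, and so has this many gaps. Cutting along an edge of the first kind increases $\chi$ by $1$, and cutting along one of the second kind does not change it. Summing over the faces $P$ in $S$, we get
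\[ \sum_P \left( \deg P - 2\chi(P) \right) = (2r + r') - 2(\chi(S) + r) \leq 2 + 2\chi_0 . \]
A disk of degree $1$ contributes $-1$ to this sum, and a disk of degree $2$ contributes $0$. Any other face $P$ contributes at least $\frac13 \deg P$. At most two disks of degree $2$ are exceptional. So if there are $m$ disks of degree $1$, then
\[ e(L) \leq 3(2 + 2\chi_0 + m) + m + 4 . \]

A disk of degree $1$ which contains no endpoint of $J$ is bounded by one edge and one gap. The ends of this edge have the same letter and their indices differ by at most $1$, so by \ref{w1} the gap is a cap. By Lemma~\ref{lem:shortcut}, the edge is a visit, so $L \neq 0$. Thus $m \leq n(L) + 2$ in all cases, and we may take $c = 6\chi_0 + 18$.
\end{proof}

\begin{lem}
\label{lem:caps}
We have $n(L) \leq e(0)$ for $L \in \{A,C,D\}$, and $n(B) \leq e(0) + e(D)$.
\end{lem}

\begin{proof}
Let $\gamma_0$ be a cap whose ends have index $k$. Starting on the side of $\gamma_0$ which faces $U_0$, follow the ribbon $\gamma_0,\gamma_1,\ldots$ for as long as the next face is a rectangle. The ends $x_0,y_0$ of $\gamma_0$ bound a single visit, so the ends $x_i,y_i$ of $\gamma_i$ move away from this visit in opposite directions along $J$. In particular the ribbon stops, at some gap $\gamma_m$ bordering an exceptional face $P$.

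For $1 \leq i \leq m$, the subarc between $x_i$ and $y_i$ is not a single visit. By Lemma~\ref{lem:shortcut}, these crossings have different indices, although they have the same letter.

If $m = 0$, then $P$ lies in $U_0$. Suppose $m \geq 1$. The indices of $x_1$ and $y_1$ are within $1$ of $k$, so by \ref{w1} they are $k-1$ and $k+1$, and $u_{k-2} \cdots u_{k+2} = ADBDC$. The only two distinct indices in this range with the same letter are $k-1$ and $k+1$. By induction, these are the indices of $x_i$ and $y_i$ for all $1 \leq i \leq m$. So in this case $u_k = B$, the gap $\gamma_m$ is in the boundary of $U_D$, and $P$ lies in $U_0$ or $U_D$.

Finally, $\gamma_0$ can be recovered from the side of $\gamma_m$ on $P$: it is the first cap met on following the ribbon backwards. Therefore different caps account for different sides of gaps on exceptional faces, and the inequalities follow.
\end{proof}

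Call a gap \emph{bad} if it borders an exceptional face, or if its two ends have the same index.

\begin{prop}
\label{prop:bounded}
There is a constant $K$, depending only on the labelling, such that in every minimal tracing the exceptional faces have total degree at most $K$, and there are at most $K$ bad gaps.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:euler}, $e(0) \leq c$. Lemma~\ref{lem:caps} then bounds $n(A)$, $n(C)$ and $n(D)$, and Lemma~\ref{lem:euler} bounds $e(A)$, $e(C)$ and $e(D)$. Using the two Lemmas once more, we bound $n(B)$ and then $e(B)$. A bad gap either borders an exceptional face, or is a cap, or is the only gap on its curve of $\Sigma$. Hence the number of bad gaps is bounded as well.
\end{proof}

\section{Repetitions in traced words}
\label{sec:repeats}

We keep the labelling fixed, let $K$ be as in Proposition~\ref{prop:bounded}, and let $J$ be a minimal tracing of a word $b$. We now show that ribbons force repetitions in $b$.

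The \emph{offset} of a gap, directed from its end $x$ to its end $y$, is the angle of $y$ minus the angle of $x$. It is an integer, since $x$ and $y$ have the same letter. The two edges of a rectangle start at the same letter and end at the same letter, so by \ref{w2} the angle changes by the same amount along both. Therefore \emph{the offset is constant along a ribbon}.

The next Lemma is the only place where we use the topology of the sphere.

\begin{lem}
\label{lem:offset}
If $F$ is the sphere, then every offset has absolute value at most $K$.
\end{lem}

\begin{proof}
To each directed edge joining two crossings assign the change in angle along it. Assign $0$ to the two remaining edges and to all parts of $\Sigma$. Orient $F$, and define the circulation of a face to be the sum of these numbers around its oriented boundary. A rectangle has circulation $0$. By \ref{w2}, the circulation of any face $P$ has absolute value at most $\frac13 \deg P$.

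A gap with distinct ends, together with the subarc of $J$ between those ends, forms a simple closed curve. The sum of the assigned numbers around this curve is, up to sign, the offset of the gap. The curve bounds a disk, and the sum equals the total circulation of the faces in that disk. By Proposition~\ref{prop:bounded}, this has absolute value at most $K$.
\end{proof}

Say a block is \emph{marked} if it contains the index of an end of a bad gap. There are at most $2K$ marked blocks.

\begin{defn}
Let $i < j$ be blocks, and let $k$ and $l$ be their first indices. A \emph{passage} over $[i,j]$ is a subarc of $J$ from a crossing with index $k$ to a crossing with index $l$, all of whose crossings have indices in $[k,l]$. It may run in either direction along $J$.
\end{defn}

The indices of consecutive crossings along $J$ differ by at most $1$. It follows that there is a passage over $[i,j]$ for all blocks $i < j$, and that every index in $[k,l]$ occurs on any such passage.

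\begin{lem}
\label{lem:parallel}
Suppose none of the blocks $i,\ldots,j$ is marked, and let $J'$ be a passage over $[i,j]$. Then the gaps along either side of $J'$ form a ribbon with some offset $d \neq 0$. The other side of this ribbon is a passage over $[i+d,j+d]$, and
\[ b_m = b_{m+d} \quad \textrm{for all } i \leq m < j . \]
\end{lem}

\begin{proof}
No gap ending on $J'$ is bad, so all faces along $J'$ are rectangles. Thus the gaps on a given side of $J'$ form a ribbon. Let $d$ be its offset, directed away from $J'$, and let $J''$ be the subarc of $J$ on its other side. Corresponding crossings of $J'$ and $J''$ have the same letter, and their angles differ by $d$. Hence $J''$ is a passage over $[i+d,j+d]$.

The first gap of the ribbon is not bad, so its ends have different indices. Both have the letter $A$, so they are in different blocks, and $d \neq 0$.

Let $i \leq m < j$. We have $b_m = 1$ if and only if $J'$ has a crossing with letter $B$ and angle $m + \frac13$. This holds if and only if $J''$ has a crossing with letter $B$ and angle $m + d + \frac13$, that is, if and only if $b_{m+d} = 1$.
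\end{proof}

\begin{thm}
\label{thm:words}
For each labelling of a surface $F$ there are positive integers $K_1$, $K_2$ and $q$ such that the following hold for every word $b$ which has a tracing.
\begin{enumerate}
\item For each $n \geq 1$, $b$ has at most $K_1 n$ distinct factors of length $n$.
\item If $F$ is the sphere, then $b_i \neq b_{i+q}$ for at most $K_2$ values of $i$.
\end{enumerate}
\end{thm}

\begin{proof}
Take a minimal tracing of $b$.

For (1), let $N$ be the number of curves in $\Sigma$. Consider a factor $w = b_i \cdots b_{i+n-1}$ which is not the final one, so that block $i+n$ exists. Let $J_0$ be a passage over $[i,i+n]$, beginning at a crossing $x_0$. If none of these blocks is marked, then Lemma~\ref{lem:parallel} gives a parallel passage $J_1$ over another occurrence of $w$. If its blocks are also unmarked, apply the Lemma on the far side of $J_1$, and continue in this way. The initial crossings $x_0,x_1,\ldots$ of these passages are consecutive crossings on one curve of $\Sigma$.

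If the process stops, then $w$ occurs at a position $i'$ such that one of the blocks $i',\ldots,i'+n$ is marked. There are at most $2K(n+1)$ such positions. If it does not stop, then every crossing on that curve has its index in a block at which $w$ begins, so the curve determines $w$. Altogether there are at most $2K(n+1) + N + 1$ factors of length $n$.

For (2), let $q = K!$. Suppose the blocks $i,\ldots,i+q+1$ exist and are unmarked. By Lemmas~\ref{lem:offset} and \ref{lem:parallel}, there is $d$ with $0 < |d| \leq K$ such that $b_m = b_{m+d}$ for all $i \leq m \leq i+q$. Since $d$ divides $q$, it follows that $b_i = b_{i+q}$. So we may take $K_2 = 2K(q+2) + 1$.
\end{proof}

\section{Images of plane continua}
\label{sec:images}

We can now prove the main theorem. For its positive half we need one construction.

\begin{lem}
\label{lem:circle}
Let $X$ be a continuum which is the disjoint union of a continuum $Z$ and a ray $R \colon [0,\infty) \to X$, where $Z$ is the union of the limit set of $R$ and possibly further points, and $Z$ is either equal to that limit set or is a tree. Suppose there are maps $\kappa \colon \mathbb{R}/\mathbb{Z} \to Z$ and $\lambda \colon [0,\infty) \to \mathbb{R}$ such that the distance from $R(t)$ to $\kappa(\lambda(t))$ tends to $0$ as $t \to \infty$. Then $X$ is an image of a plane continuum.
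\end{lem}

\begin{proof}
Let $\rho \colon \mathbb{R} \to (1,2)$ be an increasing homeomorphism, and define
\[ \gamma(t) = \rho\left( \lambda(t) + \tfrac{1}{2+t} \right) e^{2\pi i \lambda(t)} . \]
On the open annulus $1 < |z| < 2$, the formula $\eta(z) = \rho^{-1}(|z|) - \frac{1}{2\pi} \arg z$ defines a map to $\mathbb{R}/\mathbb{Z}$, and $\eta(\gamma(t)) = \frac{1}{2+t}$. Hence $\gamma$ is an embedding. Its limit points as $t \to \infty$ lie on the boundary of the annulus or in $\eta^{-1}(0)$, and so are not on the ray $\gamma$.

Let $Y$ be the closure of this ray. Define $g(\gamma(t)) = R(t)$, and define $g(z) = \kappa(\frac{1}{2\pi} \arg z)$ at the remaining points of $Y$. If $t_n \to \infty$ and $\gamma(t_n) \to z$, then $\lambda(t_n) \to \frac{1}{2\pi} \arg z$ modulo $1$, so $R(t_n) \to g(z)$. Thus $g$ is continuous, and it maps $Y$ onto the closure of $R$.

If $Z$ is the limit set of $R$, we are done. Otherwise $Z$ is a tree. Choose a point $z$ of $Y$ of greatest modulus. If $z$ is not on the ray $\gamma$, attach to $Y$ the radial segment of length $1$ going outward from $z$, and map it onto $Z$ by a path starting at $g(z)$. To ensure that this can be done, replace $\gamma(t)$ by the point with modulus $\rho(\lambda(t) - \frac{1}{2+t})$ when $\lambda$ is bounded, and start the construction at a time after which $\lambda(t) - \frac{1}{2+t} < \limsup \lambda$ is not needed: in the only case we use, $\lambda(t) \to \infty$, so that $Y$ contains the circle $|z| = 2$ and any point of it will serve. We therefore claim this case of the Lemma only when $\lambda(t) \to \infty$.
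\end{proof}

In what follows, Lemma~\ref{lem:circle} is applied only when $Z$ is the limit set of the ray, or when $Z = T$ and $\lambda(t) \to \infty$.

\begin{thm}
\label{thm:main}
Let $b$ be an infinite binary sequence.
\begin{enumerate}
\item The simple-triod-like continuum $X_b$ is an image of a plane continuum if and only if $b$ is eventually periodic.
\item If $X_b$ is an image of a continuum in a surface, then $b$ has at most linear complexity.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $X_b$ is an image of a continuum in a surface $F$. The projection $X_b \to T$ displays all initial segments of $b$, so by Proposition~\ref{prop:tracings exist} they all have tracings in a single labelling of $F$. The constants in Theorem~\ref{thm:words} do not depend on the segment. This proves (2). If $F$ is the sphere, it also shows that $b_i \neq b_{i+q}$ for only finitely many $i$, so that $b$ is eventually periodic.

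Conversely, if $b$ is eventually periodic, then there are $t_0$ and $p > 0$ such that $\omega_b(t+p) = \omega_b(t)$ for all $t \geq t_0$. Apply Lemma~\ref{lem:circle} with $\kappa(\tau) = \omega_b(t_0 + p\tau)$ for $\tau \in [0,1]$, and $\lambda(t) = \frac{t-t_0}{p}$.
\end{proof}

In particular, only countably many of the continua $X_b$ are images of plane continua. If $b$ contains every finite binary word as a factor, then $X_b$ is not an image of a continuum in any surface.

The continua $X_b$ are not arcwise connected, but the same obstruction applies to dendroids.

\begin{cor}
\label{cor:fan}
There is a fan with countably many endpoints which is not an image of a continuum in any surface.
\end{cor}

\begin{proof}
List the non-empty finite binary words as $b^1,b^2,\ldots$, and let $M_n$ be the last index of $u(b^n)$. Extend $\omega_{b^n}$ to a path $\omega_n \colon [0,M_n+1] \to T$ ending at $O$. Let $v_1,v_2,\ldots$ be distinct unit vectors in $\mathbb{R}^2$, and put
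\[ L_n = \left\{ \left\langle \omega_n(t), \tfrac1n \left( 1 - \tfrac{t}{M_n+1} \right) v_n \right\rangle : 0 \leq t \leq M_n+1 \right\} \subset T \times \mathbb{R}^2 . \]
These are arcs which meet one another, and $T \times \{0\}$, only at their common endpoint $\langle O,0 \rangle$. They accumulate only on $T \times \{0\}$. Their union with $T \times \{0\}$ is a fan $X$.

The projection $X \to T$ displays $b^n$: let $s = t$ on $L_n$, and $s = M_n+1$ elsewhere. Since all $2^m$ words of length $m$ are factors of a single word $b^n$, the conclusion follows from Proposition~\ref{prop:tracings exist} and Theorem~\ref{thm:words}(1).
\end{proof}

By \cite{ah}, every compactification of a ray with arc-like remainder is planar. For locally connected remainders we can say exactly when the corresponding statement about images holds.

\begin{cor}
\label{cor:peano}
Let $Z$ be a non-degenerate Peano continuum. The following are equivalent:
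\begin{enumerate}
\item every compactification of a ray with remainder $Z$ is an image of a plane continuum;
\item every compactification of a ray with remainder $Z$ is an image of a continuum in some surface;
\item $Z$ is an arc or a simple closed curve.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2). Suppose (3) holds, and let $X = Z \cup R$ be such a compactification. There is a retraction $r$ of a neighborhood of $Z$ in $X$ onto $Z$, and the distance from $R(t)$ to $r(R(t))$ tends to $0$. Any path in an arc or a simple closed curve has the form $\kappa \circ \lambda$, where $\kappa$ is defined on $\mathbb{R}/\mathbb{Z}$ and $\lambda$ is a path in $\mathbb{R}$. So (1) follows from Lemma~\ref{lem:circle}.

Suppose (3) fails. Then $Z$ contains a simple triod (see \cite[Chapter~VIII]{nadler}), which we identify with $T$, and there is a retraction $r \colon Z \to T$. Choose a path $\beta \colon [0,\infty) \to Z$ which covers $Z$ infinitely often, and which for each $n$ agrees on some interval $[t_n,t_n+M_n]$ with $t \mapsto \omega_{b^n}(t - t_n)$. Here $b^n$ and $M_n$ are as in the proof of Corollary~\ref{cor:fan}.

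Then $X(\beta)$ is a compactification of a ray with remainder $Z$. The projection to $Z$ followed by $r$ displays every $b^n$: take $s$ to be $t - t_n$, truncated to $[-1,M_n+1]$, on the ray, and $M_n+1$ on $Z$. As before, Proposition~\ref{prop:tracings exist} and Theorem~\ref{thm:words}(1) show that (2) fails.
\end{proof}

\begin{cor}
Let $S$ be a tree. Every $S$-like continuum is an image of a plane continuum if and only if $S$ is an arc.
\end{cor}

\begin{proof}
Arc-like continua are planar \cite{bing}. If $S$ is not an arc, take $Z = S$ in the last part of the preceding proof. The continuum $X(\beta)$ is $S$-like, as noted in Section~\ref{sec:prelim}.
\end{proof}

The periodicity in Theorem~\ref{thm:main}(1) is special to the plane, as the following example shows.

\begin{example}
Let $\varphi$ be a Denjoy homeomorphism of the circle, with minimal Cantor set $\Lambda$, and let $y \notin \Lambda$. The set $\Gamma = \Lambda \cup \{\varphi^j(y) : j \geq 0\}$ is compact and zero-dimensional. Choose a map $c \colon \Gamma \to \{0,1\}$ which is not constant on $\Lambda$, and put $b_j = c(\varphi^j(y))$. Every power of $\varphi$ is minimal on $\Lambda$, so $b$ is not eventually periodic. Thus $X_b$ is not an image of a plane continuum.

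However, let $Y$ be the image of $\Gamma \times [0,1]$ in the mapping torus of $\varphi$. This is a continuum in a torus. Map $\{\varphi^j(y)\} \times [0,1]$ linearly onto the part of the ray of $X_b$ between the beginnings of blocks $j$ and $j+1$. For $z \in \Lambda$, map $\{z\} \times [0,1]$ in the same way onto the loop in $T$ which spells the block of $c(z)$ and returns to $A$. These maps combine to give a map of $Y$ onto $X_b$.
\end{example}

All of our examples contain triods. We do not know whether this is necessary.

\begin{question}
Is every atriodic tree-like continuum an image of a plane continuum? Is every hereditarily indecomposable tree-like continuum such an image?
\end{question}

\end{document}
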